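\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amscd,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator\Ell{Ell}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Td{Td}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\KG}{K^\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Index theorem for problems with shifts]{An index theorem for elliptic boundary value problems with shift operators and non-invariant boundary}
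\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider boundary value and transmission problems with shift operators for a countable group of diffeomorphisms that does not preserve the boundary. The images of the boundary may cross, touch, or be dense. We classify the elliptic problems up to stable homotopy and prove an index theorem: the symbol of a problem determines a class on the cotangent bundle of the ambient manifold, and this class computes the index. The index theorem holds for all amenable groups, for all isometric actions, for all actions on surfaces, and for all actions such that the images of the boundary are in general position.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the index of elliptic boundary value problems containing shift operators that do not preserve the domain. A group $\Gamma$ acts on a manifold $Y$, the problem is posed in a compact domain $M\subset Y$, and the equation links the values of the unknown function at $x$ and at the points $\gamma(x)$. The main examples are differential-difference equations and equations with contracted arguments \cite{Sku}. The images $\gamma(\partial M)$ enter the domain and act as interfaces. We call their components \emph{walls}. Already for shifts of a disc the walls cross or touch, and for incommensurable shifts they can be dense.

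On closed manifolds the index of operators with shifts is known in many cases \cite{NSS,SaSt,Per}. For an invariant boundary, Boltachev and Savin \cite{BS} extended Boutet de Monvel's index theorem \cite{BdM} to isometric actions of groups of polynomial growth. Much less is known for a non-invariant boundary. Baldare, Nazaikinskii, Savin and Schrohe \cite{BNSS} proved a Fredholm criterion for amenable groups, assuming that distinct walls are disjoint. Savin \cite{Sa18} obtained a homotopy classification for a contraction. The closest result to ours is due to Ewert, Savin and Schrohe \cite{ESS}. They treat isometric actions of amenable groups with finitely many disjoint walls in $M$. They show that the group of stable homotopy classes of elliptic problems has two summands, and that the second does not contribute to the index if $\Gamma$ has polynomial growth. We know of no index theorem or classification that allows the walls to meet, nor of one for general actions with infinitely many walls.

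We make no assumption on the position of the walls, on fixed points, or on the growth of the group. Theorem~\ref{th1} classifies the elliptic problems for every action of a countable group. Theorem~\ref{th2} is the index theorem. It assigns to an elliptic problem a class in $K_0(C_0(T^*Y)\rtimes\Gamma)$, that is, the symbol of a pseudodifferential operator with shifts and without any boundary, which has the same index. It applies to all amenable groups, and to arbitrary groups in the other cases listed in the abstract. In particular it applies to all elliptic operators of \cite{BNSS}, whether or not $\Gamma$ is amenable. Theorem~\ref{th3} turns it into a cohomological formula. Among other things, we obtain the index of every Fredholm Dirichlet problem for a second order differential-difference system, with arbitrary shifts, in an arbitrary smooth bounded domain.

The usual approach cuts $Y$ along the walls and analyses the resulting manifold with boundary. This is impossible when the walls are tangent or cross densely. Instead we look at $Y$ at a small scale $h$, where it becomes a vector space cut by affine hyperplanes. All such limit pictures form a locally compact space $\Omega$. It is obtained from $Y$ by \emph{thickening} the walls, and no regularity of $\Omega$ is needed. The proofs build on three known ideas. The first is Connes' tangent groupoid \cite{Con}, which Aastrup, Nest and Schrohe \cite{ANS} adapted to one boundary without a group. The second is the relation between pseudodifferential operators and crossed products by $\R$ found by Debord and Skandalis \cite{DS1,DS2}. The third is the going-down principle \cite{CEO}. For classifications without shifts, see \cite{MNS,Sa05,NSS2}.

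Section~\ref{s2} introduces the algebra of coefficients. The main results are stated in Section~\ref{s3}, applied in Section~\ref{s4}, and proved in Section~\ref{s5}. Section~\ref{s6} makes the construction explicit for isometric actions. The facts (K1)--(K7) quoted from operator algebras are stated in the appendix.

\section{Transmission Problems with Crossing Walls}\label{s2}

\subsection*{Main definitions and notation.}
Let $Y$ be a smooth manifold without boundary, possibly noncompact, of dimension $n\ge2$. Let a countable group $\Gamma$ act on $Y$ by diffeomorphisms, and let $Z\subset Y$ be a compact hypersurface without boundary. A \emph{wall} is the image of a component of $Z$ under an element of $\Gamma$. The walls are \emph{in general position} if the conormals of the distinct walls through any one point are linearly independent. This holds, in particular, if distinct walls are disjoint.

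Let $X$ be the abstract disjoint union of the distinct walls, and put $N=Y\sqcup X$. The group acts on the space $\HH=L^2(N)$ of half-densities by unitary shift operators $T_\gamma$. We write $\K$ for the compact operators. Choose a complete Riemannian metric on $Y$, give the walls the induced metrics, and put
\[
\Lambda=(1+\Delta_N)^{1/2},\qquad \alpha_t(a)=\Lambda^{it}a\Lambda^{-it}.
\]
We use three kinds of operators in $\HH$. All pseudodifferential operators ($\psi$DOs) are classical and have compactly supported kernels.
\begin{itemize}
\item[(A1)] $\psi$DOs of order zero on $Y$ or on a wall.
\item[(A2)] Multiplication in $L^2(Y)$ by $\chi=g\,1_{\{\rho>0\}}$, where $\rho$ is a defining function of a wall in an open set $U$ and $g\in C_c^\infty(U)$.
\item[(A3)] The operators $Q'r_SQ$, where $r_S$ is the restriction to a wall $S$, $Q$ is a $\psi$DO of order $-2$ on $Y$, and $Q'$ is a $\psi$DO of order $3/2$ on $S$.
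\end{itemize}
Let $\A$ be the smallest $\alpha$-invariant $C^*$-algebra containing them. The transmission property is not required. The \emph{symbol algebra} is $\Sigma=\A/\K$. Let $\N_Y\subset L^\infty(Y)$ be the $C^*$-algebra generated by $C_0(Y)$ and the functions (A2), and put $\N=\N_Y\oplus C_0(X)\subset\A$. In \cite{BNSS} the algebra $\N_Y$ is denoted by $C_0(Y_\infty)$.

\subsection*{Main properties.}
\begin{lemma}\label{l1}
\begin{itemize}
\item[(a)] $\A$ contains $\K$, and $\alpha$ is a continuous flow on $\A$.
\item[(b)] $\A$ is independent of the metric, and hence $\Gamma$-invariant. If $\Lambda'$ comes from another complete metric, then $\Lambda^{it}\Lambda'^{-it}$ is a strictly continuous family of multipliers of $\Sigma$.
\item[(c)] If $P_Y$ is the projection onto $L^2(Y)$, then $\Sigma_Y=P_Y\Sigma P_Y$ is a full corner of $\Sigma$.
\item[(d)] For every wall $S$, $\A$ contains the compactly supported Boutet de Monvel transmission operators of order and type zero for the pair $(Y,S)$.
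\end{itemize}
\end{lemma}
\begin{proof}
(a) The smoothing operators among (A1) and (A3) generate $\K$. Each generator $a$ is bounded in the Sobolev spaces of order $|s|\le1/4$ defined by $\Lambda$. Hence $\Lambda^za\Lambda^{-z}$ is holomorphic for $|\operatorname{Re}z|<1/4$.

(b) For $\theta\in C_c^\infty(N)$, the operator $\Lambda^{it}\theta$ is a $\psi$DO of order $it$ modulo $\K$ \cite[Ch.~XII]{Tay}. Therefore $C_c^\infty(N)$ contains an approximate unit of $\A$, and $\Lambda^{it}\Lambda'^{-it}\theta$ is, modulo $\K$, an operator (A1) with symbol $\theta\,(|\xi|/|\xi|')^{it}$. Thus $\Lambda^{it}\Lambda'^{-it}$ is a multiplier of $\A$, strictly continuous modulo $\K$, and $\A$ is invariant under conjugation by $\Lambda'^{it}$. By symmetry both metrics give the same algebra.

(c) If $Q'$ is elliptic and $Q$ is elliptic near $S$, then $a=Q'r_SQ$ satisfies $a=aP_Y$, and $aa^*$ is an elliptic $\psi$DO of order zero on $S$.

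(d) The $\psi$DO terms of a transmission operator are sums of products of (A1) and (A2) modulo $\K$. If the symbol $q$ of $Q$ vanishes near the conormal directions, then (A3) is a trace operator. Its boundary symbol at $(x',\xi')\in S^*S$ is the functional on $L^2(\R)$ given by $\xi_n\mapsto q'(x',\xi')q(x',0,\xi',\xi_n)$, and every function in $C_c^\infty(\R)$ arises in this way. By a partition of unity these symbols span a dense subspace of all continuous $L^2(\R)$-valued symbols. The norm of a transmission operator modulo $\K$ is the supremum of the norms of its symbols \cite[Section~2]{BNSS}. Hence $\A$ contains all trace operators and their adjoints. Green operators are limits, modulo $\K$, of sums of products of these.
\end{proof}

\section{Elliptic $\Gamma$-Problems and the Index Theorem}\label{s3}

All crossed products are full. We abbreviate $\KG_*(A)=K_*(A\rtimes\Gamma)$. For an equivariant homomorphism $A\to A'$, we write $\KG_*(A\to A')$ for the corresponding group of its mapping cone. A superscript $+$ denotes unitization.

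\subsection*{Ellipticity.}
As in \cite{BNSS}, a \emph{$\Gamma$-problem} is a triple $(D,P_1,P_2)$, where $P_j\in\Mat_m(\N^+\rtimes\Gamma)$ are projections and $D=P_2DP_1\in\Mat_m(\A^+\rtimes\Gamma)$. It defines an operator
\[
D=\sum_\gamma D_\gamma T_\gamma\colon P_1\HH^m\longrightarrow P_2\HH^m .
\]
\begin{definition}
The problem is \emph{elliptic} if there exists $R=P_1RP_2$ such that $RD=P_1$ and $DR=P_2$ in $\Mat_m(\Sigma^+\rtimes\Gamma)$.
\end{definition}
An elliptic problem has an index $\Ind D\in\KG_0(\K)\simeq K_0(C^*(\Gamma))$. Its image under the representation $\K\rtimes\Gamma\to\K$, $kT_\gamma\mapsto kT_\gamma$, is the Fredholm index $\ind D$. By Lemma~\ref{l1}(d), the elliptic triples of \cite{BNSS} are elliptic in our sense.

An elliptic problem is \emph{trivial} if $D$ and an exact inverse of $D$ are matrices over $\N^+\rtimes\Gamma$. Elliptic problems modulo homotopy and addition of trivial problems form a group $\Ell$. By (K1),
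\[
\Ell=\KG_0(\N\to\Sigma).
\]

\subsection*{The space of blow-ups.}
Consider the $C^*$-algebra of functions on $Y\times(0,1]$ generated by $C_0(Y\times[0,1])$ and the functions
\begin{equation}\label{gen}
g(x)f(\rho(x)/h),\qquad f\in C[-\infty,\infty],
\end{equation}
with $g,\rho$ as in (A2). Its spectrum $\overline Y$ contains $Y\times(0,1]$ as a dense open subset and maps properly onto $Y\times[0,1]$. Let $\Omega$ be the part of $\overline Y$ over $h=0$, and let $\pi\colon\Omega\to Y$ be the projection.

Thus $\omega\in\Omega$ is the limit of a sequence $(x_k,h_k)\to(x,0)$. It is determined by $x$ and by the numbers
\[
t_S=\lim\rho_S(x_k)/h_k\in[-\infty,\infty],
\]
one for each wall $S\ni x$, where $\rho_S$ is a local defining function of $S$. In particular, $\overline Y$ is second countable. The group $\Gamma$ acts on $\overline Y$ by $\gamma(x,h)=(\gamma x,h)$. A vector $v\in T_xY$ acts on $\pi^{-1}(x)$: the point $\omega+v$ has coordinates $t_S+d\rho_S(v)$. Put
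\[
T^*_\Omega=\pi^*T^*Y,\qquad B_0=C^*(TY\ltimes\Omega).
\]
The algebra $B_0$ is the closed span of the products $fk$ with $f\in C_0(\Omega)$ and $k\in C_0(T^*Y)$. Each $\omega$ gives a representation $\pi_\omega$ in $L^2(T_xY)$, in which $f$ acts as multiplication by $f(\omega+y)$ and $k$ acts as the Fourier multiplier $k(x,D_y)$.

\subsection*{A deformation with two parameters.}
Let $\mathbb TY=(TY\times\{0\})\sqcup(Y\times Y\times(0,1])$ be the tangent groupoid \cite[II.5]{Con}. It acts on $\overline Y\times[0,1]$ with anchor $(x,h,\eps)\mapsto(x,\eps h)$ as follows. For $\eps h>0$ the arrow $(y,x)$ takes $(x,h,\eps)$ to $(y,h,\eps)$. For $\eps h=0$ a vector $v$ acts trivially if $h>0$, and by $\omega\mapsto\omega+\eps v$ if $h=0$. The action is continuous, because $(y_k-x_k)/(\eps_kh_k)\to v$ implies
\[
\rho(y_k)/h_k-\rho(x_k)/h_k-\eps_k\,d\rho(v)\to0 .
\]
The $C^*$-algebra $G$ of the transformation groupoid is fibered over the square of parameters $(h,\eps)$, and $\Gamma$ acts on it fiberwise. Its parts over the sets $\{h,\eps>0\}$, $\{h>0=\eps\}$ and $\{\eps>0=h\}$ are
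\[
C_0((0,1]^2)\otimes\K(L^2(Y)),\qquad C_0(0,1]\otimes C_0(T^*Y),\qquad C_0(0,1]\otimes B_0 .
\]
For the last one, substitute $v\mapsto\eps v$. All three are equivariantly contractible. Hence restriction from an edge of the square to its initial vertex is an isomorphism on $\KG_*$, and so is restriction from the square to the vertex $(0,0)$. Each edge therefore defines a map from its initial vertex to its terminal vertex, and we obtain a commutative diagram
\begin{equation}\label{square}
\begin{CD}
\KG_0(C_0(T^*_\Omega)) @>{\Theta}>> \KG_0(B_0)\\
@V{s}VV @VV{\Ind_\Omega}V\\
\KG_0(C_0(T^*Y)) @>{\Ind_Y}>> \KG_0(\K).
\end{CD}
\end{equation}
The map $\Theta$ comes from the edge $h=0$ and involves only the tangent spaces. The map $s$ comes from the edge $\eps=0$ and is purely topological: a class is extended from $\Omega$ to $\overline Y$ and then restricted to $Y\times\{1\}$. Clearly $s\pi^*=\mathrm{id}$. The map $\Ind_Y$ comes from $\mathbb TY$. It is the analytic index of $\psi$DOs with shifts on $Y$, and it does not involve the walls.

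\subsection*{The symbol class.}
Fix a continuous function $e\colon[0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\infty$, and put $e_h=e(h\Lambda)$. For an elliptic problem, the family $De_h$, $0<h\le1$, has an index
\[
[\sigma(D)]\in\KG_0(B_0),
\]
which we call the \emph{symbol class}. The precise definition is \eqref{class} below. The class depends only on the limit of the family as $h\to0$. At $\omega\in\Omega$ this limit is the model problem obtained by freezing the coefficients along the orbit of $\omega$ and replacing the walls by the hyperplanes $t_S+d\rho_S(y)=0$. The interior and boundary trajectory symbols describe the model problems with no hyperplane and with one hyperplane.

\subsection*{Main results.}
Let $P_j^X$ be the component of $P_j$ on $X$.
\begin{theorem}\label{th1}
For every action of a countable group, the map
\[
\Ell\longrightarrow\KG_0(B_0)\oplus\KG_0(C_0(X)),\qquad
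(D,P_1,P_2)\longmapsto\bigl([\sigma(D)],\,[P_1^X]-[P_2^X]\bigr),
\]
is an isomorphism. Moreover, $\Ind D=\Ind_\Omega[\sigma(D)]$, so the second summand does not contribute to the index.
\end{theorem}

Recall that a locally compact group has the \emph{Haagerup property} if it acts properly by affine isometries on a Hilbert space. Amenable groups, free groups and $GL(2,\R)$ have this property.

\begin{theorem}\label{th2}
Suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(i)] $\Gamma$ has the Haagerup property;
\item[(ii)] $\Gamma$ preserves a reduction of the frame bundle of $Y$ to a closed subgroup $H\subset GL(n,\R)$ with the Haagerup property;
\item[(iii)] the walls are in general position.
\end{itemize}
Then $\Theta$ is an isomorphism, and every elliptic $\Gamma$-problem satisfies
\[
\Ind D=\Ind_Y b(D),\qquad\text{where}\quad b(D)=s\,\Theta^{-1}[\sigma(D)]\in K_0(C_0(T^*Y)\rtimes\Gamma).
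\]
\end{theorem}
Condition (ii) holds for all isometric and conformal actions, and for all actions if $n=2$. The only case left open is that in which $n\ge3$ and all three conditions fail. Theorem~\ref{th1} still holds in that case.

\begin{cor}\label{c1}
If both \textup{(i)} and \textup{(iii)} hold, then
\[
\Ell\simeq K_0(C_0(T^*Y)\rtimes\Gamma)\oplus K_0(C_0(X)\rtimes\Gamma).
\]
Every elliptic problem is stably homotopic to the sum of an elliptic $\psi$DO with shifts on $Y$ and a problem of index zero.
\end{cor}
This has the same form as the main theorem of \cite{ESS}. The algebras differ, since our homotopies need not preserve the transmission property.

Finally, suppose that $\Gamma$ acts smoothly, freely and properly on $V=\R^d$, and put $Y_\Gamma=(V\times Y)/\Gamma$. For $\Gamma=\mathbb Z$ and $V=\R$ this is the mapping torus. The tangent groupoid of $V$ defines a map
\[
\mu\colon K^0(T^*Y_\Gamma)=\KG_0\bigl(C_0(T^*V\times T^*Y)\bigr)\longrightarrow
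\KG_0\bigl(\K(L^2(V))\otimes C_0(T^*Y)\bigr)=\KG_0(C_0(T^*Y)).
\]
\begin{theorem}\label{th3}
If such a group $\Gamma$ has the Haagerup property, then $\mu$ is an isomorphism, and every elliptic $\Gamma$-problem satisfies
\begin{equation}\label{coh}
\ind D=\int_{T^*Y_\Gamma}\ch\bigl(\mu^{-1}b(D)\bigr)\,\Td(TY_\Gamma\otimes\mathbb C),
\end{equation}
with the orientation used in the Atiyah--Singer formula.
\end{theorem}
The passage from $Y$ to $Y_\Gamma$ is a known device for operators without boundary \cite{Con,SaSt}. The new ingredient in \eqref{coh} is the class $b(D)$.

\section{Application to Nonlocal Boundary Value Problems}\label{s4}

Let $M\subset Y$ be a compact domain with smooth boundary $Z$. Take $P_j=(\chi_M,\chi_{W_j})$, where $\chi$ denotes characteristic functions and $W_j$ is a finite union of walls. We obtain boundary value problems
\[
D\colon L^2(M)\oplus L^2(W_1)\longrightarrow L^2(M)\oplus L^2(W_2).
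\]
For disjoint walls, amenable groups and topologically free actions on the spectrum of the symbol algebra, every Fredholm problem in the algebra of \cite{BNSS} is elliptic \cite[Theorem~2]{BNSS}. For free actions this is true however the walls are placed.

\begin{prop}\label{p1}
Let $\Gamma$ be amenable and act freely on $Y$. Then a $\Gamma$-problem with $P_j\in\Mat_m(\N\rtimes\Gamma)$ is Fredholm if and only if it is elliptic.
\end{prop}
\begin{proof}
Functions on $Y$ commute with (A1)--(A3) modulo $\K$ and are fixed by $\alpha$ modulo $\K$. Hence $C_0(Y)$ acts on $\Sigma$ centrally and nondegenerately, and the spectrum of $\Sigma$ maps equivariantly to $Y$. The action on the spectrum is thus free. By (K7), $\Sigma\rtimes\Gamma$ embeds in the Calkin algebra. If $D$ is Fredholm, then $D^*D$ and $DD^*$ are invertible in the corresponding corners of the Calkin algebra, and hence in those of $\Mat_m(\Sigma\rtimes\Gamma)$. The converse is clear.
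\end{proof}

\begin{example}
Let $M\subset\R^n$ be any smooth bounded domain. Consider the Dirichlet problem for a differential-difference system,
\[
Lu=-\sum_{i,j,\tau}\partial_i\bigl(a_{ij\tau}(x)(\partial_ju)(x+\tau)\bigr),\qquad
L\colon H^1_0(M,\mathbb C^m)\to H^{-1}(M,\mathbb C^m).
\]
Here $u$ is extended by zero, the matrices $a_{ij\tau}$ are smooth, and $\tau$ runs over an arbitrary finite set of vectors. These generate a group $\Gamma\simeq\mathbb Z^k$. Choose an order reducing isomorphism $R\colon L^2(M)\to H_0^1(M)$ in Boutet de Monvel's calculus \cite{Gru}. The operators $\partial_jR$ have order and type zero. Hence $D=R^*LR$ is a $\Gamma$-problem with $P_1=P_2=\chi_M$. The manifold $Y_\Gamma\simeq\R^n\times\mathbb T^k$ is parallelizable. By Proposition~\ref{p1} and Theorem~\ref{th3}, whenever $L$ is Fredholm,
\[
\ind L=\int_{T^*(\R^n\times\mathbb T^k)}\ch\bigl(\mu^{-1}b(D)\bigr).
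\]
\end{example}

\begin{example}
Let $M$ be the unit disc and let $\Gamma=\mathbb Z$ be generated by a shift of length $\tau$. This case is excluded in \cite{BNSS} when $\tau\le2$. In $\Omega$, a point lying on one circle is replaced by a segment, and a crossing point by a square. If $k\tau=2$ for an integer $k$, there are also points of tangency. With such a point as origin and $\rho_\pm=|x\mp(1,0)|^2-1$, we have $\rho_++\rho_-=2|x|^2$. The point is therefore replaced by a triangle, the closure of $\{t_++t_-\ge0\}$. Theorems~\ref{th1}--\ref{th3} apply for every $\tau$.
\end{example}

\section{Proofs of the Main Results}\label{s5}

\subsection*{Semiclassical families.}
A \emph{family} is a bounded function of $h\in(0,1]$ with values in operators. We write $I=C_0((0,1],\K)$ for whichever Hilbert space is under consideration. The algebra $\T(Y)=C^*(\mathbb TY)$ consists of families in $L^2(Y)$, and $\T(Y)/I=C_0(T^*Y)$. Let $\T(N)$ be the $c_0$-direct sum of $\T(Y)$ and the algebras $\T(S)$ of the walls. We use two standard facts of the semiclassical functional calculus. On a complete manifold they follow from the compact case by finite propagation speed.
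\begin{itemize}
\item[(T1)] If $\theta\in C_c(N)$ and $f\in C_0[0,\infty)$, then $\theta f(h\Lambda)$ lies in $\T(N)$ and has symbol $\theta f(|\xi|)$.
\item[(T2)] If $A$ is a $\psi$DO of order $l$ on $Y$ or on a wall and $\psi\in C_c^\infty(0,\infty)$, then $h^lA\psi(h\Lambda)$ lies in $\T(N)$ and has symbol $\sigma(A)\psi(|\xi|)$.
\end{itemize}

Let $B=C^*(\mathbb TY\ltimes\overline Y)$ be the restriction of $G$ to the edge $\eps=1$. This groupoid is Hausdorff and amenable, and its units with $h>0$ are dense. So $B$ is faithfully represented by families in $L^2(Y)$. It is the closed span of $C_0(\overline Y)\T(Y)$, and also of $\T(Y)C_0(\overline Y)$, and $B/I=B_0$.

Let $\T^\infty$ consist of those $k\in\T(Y)$ for which $k=\theta k$ for some $\theta\in C_c^\infty(Y)$ and $h^lPk\in\T(Y)$ for all differential operators $P$ of any order $l$. It contains the smooth compactly supported kernels on $\mathbb TY$, and the families (T2) on $Y$. Let $\widehat B$ be the $C^*$-algebra of families in $\HH$ generated by $B$ and all
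\[
w=h^{1/2}r_Sk,\qquad k\in\T^\infty .
\]
These families are bounded by the trace theorem, and $\widehat B$ is $\Gamma$-invariant.

\begin{lemma}\label{l2}
We have $\N_YB\subset B$. The algebra $B$ is the corner $P_Y\widehat BP_Y$, and this corner is full. The algebra $\widehat B$ contains $I$ and $\T(N)$, and $\T(N)$ acts nondegenerately on $\widehat B$.
\end{lemma}
\begin{proof}
Use normal coordinates $(x',x_n)$ near a wall $S$. For $k\in\T^\infty$ and $\|u\|\le1$, the functions $t\mapsto h^{1/2}(k_hu)(\cdot,ht)$ are bounded in $H^1$ with values in $L^2(S)$, uniformly in $h$. So they are uniformly bounded and uniformly H\"older continuous with exponent $1/2$. This gives two estimates, both uniform in $h$.

First, let $0\le f_\delta\le1$ be continuous and equal to the Heaviside function outside $[-\delta,\delta]$. Then
\begin{equation}\label{step}
\|(\chi-gf_\delta(\rho/h))k\|=O(\delta^{1/2}).
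\end{equation}
Hence $\chi\T(Y)\subset B$, and $\chi B\subset B$.

Second, let $F_\delta\ge0$ be even and continuous, with support in $[-\delta,\delta]$ and integral $1$. For $w_j=h^{1/2}r_Sk_j$ we have
\[
\|w_1^*w_2-k_1^*F_\delta(\operatorname{dist}(\cdot,S)/h)k_2\|=O(\delta^{1/2}).
\]
Hence $w_1^*w_2\in B$. For different walls $w_1^*w_2=0$. This proves that $P_Y\widehat BP_Y=B$. The corner is full because $w$ lies in the ideal generated by $w^*w$.

Kernels supported away from $h=0$ generate $I$. If $k_1,k_2$ are smooth and compactly supported on $\mathbb TY$, then the kernel of $w_1w_2^*$ is the restriction of that of $k_1k_2^*$ to $\mathbb TS$. The symbols of these families span a dense subspace of $C_0(T^*S)$, so $\T(S)\subset\widehat B$. Finally, $\T(Y)$ acts nondegenerately on $B$, and $h\Lambda w$ is bounded by the trace theorem. Thus an approximate unit of $\T(N)$ is one for $\widehat B$.
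\end{proof}

By (T1), $f(h\Lambda)$ is a multiplier of $\widehat B$ for every bounded continuous $f$ on $[0,\infty)$. Identify $C^*(\R)$ with $C_0(0,\infty)$ so that $t\in\R$ corresponds to the function $\lambda^{it}$. The unitaries $(h\Lambda)^{it}$ implement $\alpha$. They therefore define a homomorphism $\kappa$ from $\A\rtimes_\alpha\R$ to families, with $\kappa(a\psi)=a\psi(h\Lambda)$.

\begin{lemma}\label{l3}
The image of $\kappa$ lies in $\widehat B$, and $\kappa(\K\rtimes\R)\subset I$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of $a\in\A$ such that $\kappa(\psi'a\psi)\in\widehat B$ for all $\psi,\psi'\in C_0(0,\infty)$. It is a closed, self-adjoint, $\alpha$-invariant subspace. Since $C^*(\R)$ acts nondegenerately on the crossed product, $\kappa(a\psi)$ and $\kappa(\psi a)$ lie in $\widehat B$ for $a\in\mathcal S$. Hence $\mathcal S$ is an algebra. It contains (A1) by (T2), and (A2) by (T1) and Lemma~\ref{l2}. It contains (A3) because, for smooth compactly supported $\psi$ and $\psi'$,
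\[
\psi'(h\Lambda)Q'r_SQ\psi(h\Lambda)=\bigl(h^{3/2}\psi'(h\Lambda)Q'\bigr)\,h^{1/2}r_S\bigl(h^{-2}Q\psi(h\Lambda)\bigr).
\]
So $\mathcal S=\A$. The last assertion holds because $\psi(h\Lambda)\to0$ strongly as $h\to0$.
\end{proof}

\subsection*{Construction of the symbol class.}
\begin{lemma}\label{l4}
The families $\widehat E=\widehat B+\{ae_h:a\in\A\}$ form a $\Gamma$-invariant $C^*$-algebra containing $\N$. The map $b+ae_h\mapsto[a]$ gives an equivariant exact sequence
\begin{equation}\label{ext}
0\longrightarrow\widehat B\longrightarrow\widehat E\longrightarrow\Sigma\longrightarrow0 .
\end{equation}
Evaluation at $h=1$ maps it to $0\to\K\to\A\to\Sigma\to0$ and is the identity on $\N$ and on $\Sigma$.
\end{lemma}
\begin{proof}
If $f\in C_c[0,\infty)$, then $ae_hf(h\Lambda)\in\widehat B$ by Lemma~\ref{l3}. By Lemma~\ref{l2} this gives $ae_h\widehat B\subset\widehat B$. By (K2), $[a,e]$ and $a(e^2-e)$ lie in $\A\rtimes\R$. So $ae_h$ is a multiplier of $\widehat B$, and $a\mapsto[ae_h]$ is a $*$-homomorphism into $M(\widehat B)/\widehat B$. It vanishes on $\K$, since $e_h\to0$ strongly. It has no larger kernel, since $ae_1-a\in\K$. This proves exactness and the statement about evaluation.

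For $f\in\N$ we have $f(1-e_h)\in\widehat B$ by (T1) and Lemma~\ref{l2}. Hence $\N\subset\widehat E$, and the quotient map takes $f$ to $[f]$.

For equivariance it suffices to show that $a\theta(e_h-e_h')\in\widehat B$, where $\theta\in C_c^\infty(N)$ and $e_h'$ comes from another metric. By (T1), $k=\theta(e_h-e'_h)$ lies in $\T(N)$, and its symbol has compact support away from the zero section. So $k-\psi(h\Lambda)k\in I$ for a suitable $\psi\in C_c(0,\infty)$, and $ak\in\widehat B$ by Lemma~\ref{l3}.
\end{proof}

We now define $[\sigma(D)]$ as the image of the class of $(D,P_1,P_2)$ under
\begin{equation}\label{class}
\KG_0(\N\to\Sigma)\longrightarrow\KG_0(\widehat E\to\Sigma)\simeq\KG_0(\widehat B)\simeq\KG_0(B)\simeq\KG_0(B_0).
\end{equation}
The three isomorphisms come from excision (K1), from Lemma~\ref{l2}, and from the contractibility of $I$. Excision is natural. Evaluating at $h=1$, we therefore obtain
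\begin{equation}\label{indO}
\Ind D=\Ind_\Omega[\sigma(D)].
\end{equation}

\subsection*{The classification.}
Put $\A_Y=P_Y\A P_Y$ and $E=P_Y\widehat EP_Y$. The key point is the following.

\begin{prop}\label{p2}
The inclusion $\N_Y\subset E$ induces an isomorphism on $\KG_*$.
\end{prop}
\begin{proof}
We may replace $E$ by $E_0=E/I$. By Lemma~\ref{l3}, $\kappa$ induces a homomorphism $\Sigma_Y\rtimes\R\to B_0$. Let $J$ be its image.

1. \emph{This homomorphism is injective.} Its kernel consists of the elements whose families tend to zero as $h\to0$. The substitution $h\mapsto\lambda h$ corresponds to the dual action and preserves the kernel. By (K3) the kernel is $\mathfrak a\rtimes\R$ for an invariant ideal $\mathfrak a\subset\Sigma_Y$.

Let $a\in\A_Y$ represent an element of $\mathfrak a$. We must show that $a$ is compact. We may replace $a$ by $\int f(t)\alpha_t(a)\,dt$, where $\widehat f$ has compact support, since such elements approximate $a$. Let $p_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. Then $p_iap_j=0$ when $|i-j|$ exceeds some constant. The operators $ap_j$ are compact, and $\|ap_j\|\to0$ because $\|a\psi(h\Lambda)\|\to0$ for all $\psi\in C_0(0,\infty)$. Hence $a$ is compact.

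2. \emph{Evaluation at frequency zero.} Let $\Omega_\infty\subset\Omega$ be the closed set on which all $t_S$ are infinite. It is the fixed set of the action of $TY$. Restricting to $\Omega_\infty$ and then to $\xi=0$, we obtain an equivariant surjection $\ev\colon B_0\to C_0(\Omega_\infty)$.

Its kernel is the ideal generated by $C_0(T^*Y\setminus0)$. Indeed, an irreducible representation annihilating this ideal lives over one point $x\in Y$, and the translations act trivially in it. So it annihilates all functions $f-f(\cdot+v)$ on $\pi^{-1}(x)$. Their common zeros are the points of $\Omega_\infty$, so the representation factors through $\ev$.

3. \emph{We have $J=\ker\ev$.} Clearly $J\subset\ker\ev$, and $J\supset C_0(T^*Y\setminus0)$ by (T2). By step 2 it remains to show that $J$ is an ideal. It is the closed span of the elements $\psi(h\Lambda)a$, and it is stable under multiplication by $\A_Y$ on both sides. It is therefore stable under $C_0(Y)$ and $C_0(T^*Y)$. Thus it suffices to show that $Fk\in J$ whenever $F$ is a function \eqref{gen} and $k\in C_0(T^*Y\setminus0)$.

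This statement involves only one wall $S$. Let $B_S$ be the algebra defined like $B_0$, but using only $S$. It maps naturally to $B_0$. Its fiber over $x\notin S$ is $C_0(T_x^*Y)$. Its fiber over $x\in S$ is $C_0(T^*_xS)\otimes(C[-\infty,\infty]\rtimes\R)$, where the last factor is an extension of $C_0(\R)\oplus C_0(\R)$ by $\K$. Let $J_S\subset B_S$ be the ideal generated by $C_0(T^*Y\setminus0)$. It contains $Fk$, it is postliminal, and it has the following irreducible representations:
\begin{itemize}
\item characters, indexed by the nonzero covectors over $Y$ cut along $S$;
\item representations $\pi_{x,\xi'}$ in $L^2(\R)$, indexed by $(x,\xi')\in T^*S$.
\end{itemize}
In $\pi_{x,\xi'}$, the element $k$ acts as the Fourier multiplier given by its restriction to the line $\{\xi:\xi|_{T_xS}=\xi'\}$. The multiplier $\chi$ defined by \eqref{step} acts as $g(x)$ times the Heaviside function.

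Let $J_S'\subset J_S$ be generated by all $k$ and $\chi k$. Its image in $B_0$ lies in $J$. The characters restrict to distinct nonzero characters of $J_S'$. An operator commuting with $\pi_{x,\xi'}(J_S')$ commutes with all translations and with the Heaviside function, hence with all multiplication operators, and so is a scalar. The kernel of $\pi_{x,\xi'}$ in $C_0(T^*Y\setminus0)$ determines $(x,\xi')$, so these restrictions are pairwise inequivalent. By (K4), $J_S'=J_S$. Hence $Fk\in J$.

4. \emph{A splitting.} Extend $\ev$ to multipliers. Then $\ev(ae_h)=0$, because $e$ vanishes near zero. We obtain an equivariant map $\ev\colon E_0\to C_0(\Omega_\infty)$ with kernel $W=J+\A_Ye_h$, and an exact sequence
\begin{equation}\label{W}
0\longrightarrow J\longrightarrow W\longrightarrow\Sigma_Y\longrightarrow0 .
\end{equation}
The restriction of $\ev$ to $\N_Y$ is an isomorphism. It is onto because, by \eqref{step}, the functions $\ev(\chi)$ together with $C_0(Y)$ separate the points of $\Omega_\infty$. It is isometric because almost every $x\in Y$ lies on no wall, and such an $x$ is a point of $\Omega_\infty$ at which $\ev(\chi)$ equals $\chi(x)$. So it remains to prove that $\KG_*(W)=0$.

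5. \emph{The Thom isomorphism.} Put $u_\gamma(t)=\Lambda^{it}T_\gamma\Lambda^{-it}T_\gamma^{-1}$. By Lemma~\ref{l1}(b) these are multipliers of $\Sigma_Y$, strictly continuous in $t$. The formula $\alpha_t(aT_\gamma)=\alpha_t(a)u_\gamma(t)T_\gamma$ defines a flow on $\Sigma_Y\rtimes\Gamma$, since the required cocycle identities hold already for the operators in $L^2(Y)$. By step 1,
\[
J\rtimes\Gamma=(\Sigma_Y\rtimes\R)\rtimes\Gamma\simeq(\Sigma_Y\rtimes\Gamma)\rtimes\R .
\]
Indeed, both sides are universal for a representation of $\Sigma_Y$ and unitary representations $U_t$, $T_\gamma$ that implement the two actions and satisfy $U_tT_\gamma U_t^{-1}=u_\gamma(t)T_\gamma$. The element $aT_\gamma$ lifts to $e_haT_\gamma\in W\rtimes\Gamma$. Hence the crossed product of \eqref{W} by $\Gamma$ has Busby invariant $z\mapsto[ez]$, $z\in\Sigma_Y\rtimes\Gamma$. By (K2) both of its boundary maps are isomorphisms. Thus $\KG_*(W)=0$.
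\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Proposition~\ref{p2} and the five lemma,
\[
\KG_*(\N_Y\to\Sigma_Y)\simeq\KG_*(E\to\Sigma_Y)\simeq\KG_*(B_0).
\]
By Lemma~\ref{l1}(c), the first group equals $\KG_*(\N_Y\to\Sigma)$. The mapping cone of $\N_Y\to\Sigma$ is an ideal in that of $\N\to\Sigma$, with quotient $C_0(X)$. This gives a six-term exact sequence
\[
\cdots\to\KG_*(\N_Y\to\Sigma)\to\KG_*(\N\to\Sigma)\to\KG_*(C_0(X))\to\cdots .
\]
The composition of the first arrow with \eqref{class}, taken in either degree, is the isomorphism just obtained. Hence the sequence splits into short exact sequences, with \eqref{class} as a retraction. The second arrow takes $(D,P_1,P_2)$ to $[P_1^X]-[P_2^X]$. The statement about the index is \eqref{indO}.
\end{proof}

\subsection*{The index theorem.}
\begin{lemma}\label{l5}
Let $L\subset GL(k,\R)$ be compact, and let $\R^k\rtimes L$ act on a separable $C^*$-algebra $C$. Suppose that, as an $L$-algebra, $C=C_0[0,1)\otimes C'$ with trivial action on the first factor. Then $K_*(C\rtimes(\R^k\rtimes L))=0$.
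\end{lemma}
\begin{proof}
The group $\R^k\rtimes L$ is amenable. Each of its compact subgroups fixes a point of $\R^k$ and hence is conjugate to a subgroup of $L$. Since $C$ is $L$-equivariantly contractible, (K5) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $\Theta$ is invertible, the index formula follows from \eqref{square} and \eqref{indO}. Let
\[
C=C^*\bigl(TY\ltimes(\Omega\times[0,1))\bigr),\qquad v\cdot(\omega,\eps)=(\omega+\eps v,\eps),
\]
be the part of $G$ over $\{h=0,\ \eps<1\}$. It is the kernel of the restriction from the edge $h=0$ to $B_0$. So we must prove that $\KG_*(C)=0$.

1. Assume (ii). Let $P\to\Omega$ be the pullback of the invariant principal $H$-bundle of frames. The group $\R^n\rtimes H$ acts on $P\times[0,1)$: the subgroup $H$ changes the frame $p$, and $v\in\R^n$ takes $(\omega,p,\eps)$ to $(\omega+\eps p(v),p,\eps)$. This action commutes with $\Gamma$. Its transformation groupoid is the pullback of the groupoid defining $C$ along $P\to\Omega$. By (K6), $C\rtimes\Gamma$ is Morita equivalent to
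\[
(C_1\rtimes\R^n)\rtimes H,\qquad C_1=C_0(P\times[0,1))\rtimes\Gamma .
\]
By Lemma~\ref{l5}, $K_*((C_1\rtimes\R^n)\rtimes L)=0$ for every compact $L\subset H$. Now apply (K5) to $H$.

2. Assume (i). A finite subgroup $F\subset\Gamma$ preserves a Riemannian metric. Step 1, applied to the action of $F$ on $Y$ and $\Omega$, gives $K_*(C\rtimes F)=0$. Now apply (K5) to $\Gamma$.

3. Assume (iii). At most $n$ of the coordinates $t_S$ are finite at any point of $\Omega$. The set where at least $k$ of them are finite is open and invariant. So $C$ has a finite composition series with subquotients $C^{(k)}$, $0\le k\le n$, living over the sets $\Omega_k$ where exactly $k$ are finite. The algebra $C^{(0)}$ is equivariantly contractible, since $TY$ acts trivially on $\Omega_0$.

Let $k\ge1$. On $\Omega_k$ the set of walls with finite coordinates is locally constant. Let $\nu$ be the direct sum of their normal lines. By general position, $TY\to\nu$ is surjective. Hence $\Omega_k$ is the total space of $\nu$ over the subset $\Omega_k^0$ where these $k$ coordinates vanish, and $TY$ acts through translations of $\nu$.

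Let $\mathcal Q$ be the space of triples $(\omega,\xi,p)$, where $\omega\in\Omega_k^0$, $\xi\in T^*_{\pi(\omega)}Y$, and $p\colon\R^k\to\nu_\omega$ is an isomorphism taking the coordinate axes to the normal lines. Let $H_k=(\R^k)^*\rtimes\mathrm{Mon}_k$, where $\mathrm{Mon}_k$ is the group of invertible monomial matrices. This group is amenable. It acts freely and properly on $\mathcal Q$, by changing $p$ and by adding covectors from $\nu^*$ to $\xi$, and the action commutes with $\Gamma$. It also acts on
\[
C_2=C_0(\R^k\times[0,1))\rtimes\R^k,\qquad z\cdot(t,\eps)=(t+\eps z,\eps),
\]
by linear changes of variables and by the dual action. To a kernel $K$ on the groupoid of $C^{(k)}$ assign the function
\[
\widehat K(\omega,\xi,p)(t,\eps,z)=\int_{\{v\,:\,v\mapsto p(z)\}}K(\omega+p(t),\eps,v)\,e^{-i\xi(v)}\,dv .
\]
This identifies $C^{(k)}$, $\Gamma$-equivariantly, with the algebra of $H_k$-equivariant continuous functions $\mathcal Q\to C_2$ vanishing at infinity on $\mathcal Q/H_k$. Indeed, after a local splitting of $TY\to\nu$, the map is just the Fourier transform along the kernel of $TY\to\nu$.

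By (K6), $C^{(k)}\rtimes\Gamma$ is Morita equivalent to $((C_0(\mathcal Q)\rtimes\Gamma)\otimes C_2)\rtimes H_k$. A compact subgroup of $H_k$ is conjugate to a finite subgroup $L\subset\mathrm{Mon}_k$. The crossed product by $L$ is
\[
\bigl((C_0(\mathcal Q)\rtimes\Gamma)\otimes C_0(\R^k\times[0,1))\bigr)\rtimes(\R^k\rtimes L),
\]
and its $K$-theory vanishes by Lemma~\ref{l5}. By (K5), $\KG_*(C^{(k)})=0$. Hence $\KG_*(C)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
We first show that $\pi^*\colon C_0(T^*Y)\to C_0(T^*_\Omega)$ is an isomorphism on $\KG_*$. By (K5), applied to the mapping cone, it suffices to do this for a finite subgroup $F$. The algebra $C_0(T^*_\Omega)$ is the inductive limit of the algebras defined by finite $F$-invariant families of walls, so we may assume that there are finitely many walls.

Over the locally closed set of points lying on exactly $k$ walls, $\Omega$ is a bundle of cubes $[-\infty,\infty]^k$, by general position. Using an $F$-invariant metric, we contract the cubes equivariantly to their centers. The five lemma, applied finitely many times, proves the claim.

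Thus $s=(\pi^*)^{-1}$, and Theorems~\ref{th1} and~\ref{th2} give the stated isomorphism, with first component $b(D)$. Every $c\in\KG_0(C_0(T^*Y))$ is the difference class of an elliptic $\psi$DO with shifts on $Y$. In the absence of walls, $\Theta$ is the identity and \eqref{class} is the usual difference construction. By naturality this $\psi$DO has symbol class $\Theta\pi^*c$, and so corresponds to $(c,0)$. The second summand has index zero by Theorem~\ref{th1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Bott periodicity and the K\"unneth formula, the kernel of
\[
\T(V)\otimes C_0(T^*Y)\longrightarrow\K(L^2(V))\otimes C_0(T^*Y)
\]
has zero $K$-theory. The group $\Gamma$ is torsion-free, since it acts freely on $\R^d$. So $\mu$ is an isomorphism by (K5).

The algebra $\T(V)\otimes\T(Y)$ is fibered over a square, and restriction to $(0,0)$ is an isomorphism on $\KG_*$, as in \eqref{square}. Its restriction to the diagonal is $\T(V\times Y)$. Hence $\Ind_Y\circ\,\mu=\Ind_{V\times Y}$.

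Choose a smooth function $c\ge0$ on $V\times Y$ such that $\sum_\gamma\gamma(c)^2=1$ and the projection of its support to $Y_\Gamma$ is proper. Then $p=\sum_\gamma c\,\gamma(c)T_\gamma$ is a full projection in the multiplier algebra of $\T(V\times Y)\rtimes\Gamma$. Its range in $L^2(V\times Y)$ is $L^2(Y_\Gamma)$. On this range the corner $p(\T(V\times Y)\rtimes\Gamma)p$ acts by families in $\T(Y_\Gamma)$, whose kernels are obtained by summing over $\Gamma\times\Gamma$. At $h=0$ this is the standard identification of the corner with $C_0(T^*Y_\Gamma)$. Therefore the integer $\ind D$ is the analytic index of $\mu^{-1}b(D)\in K^0(T^*Y_\Gamma)$. The Atiyah--Singer theorem \cite{AS} gives \eqref{coh}.
\end{proof}

\section{An Explicit Formula for Isometric Actions}\label{s6}

In general $\Theta^{-1}$ is obtained through (K5) and is not given by a formula. For isometric actions it is a families index.

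Let $\Gamma$ preserve the metric. For $(\omega,\eta)\in T^*_\Omega$ lying over $x$, consider the Hilbert space
\[
L^2(T_xY)\otimes{\textstyle\bigwedge^*}(T_xY\otimes\mathbb C),
\]
graded by parity. It carries the representation $\pi_\omega\otimes1$ of $B_0$ and the Bott operator $c(y-i\eta)$. Here $y\in T_xY$ is the variable and $c(z)=z\wedge{}+(z\wedge{})^*$.

\begin{prop}
These data define a class $\beta\in KK^\Gamma(B_0,C_0(T^*_\Omega))$, and $\Theta^{-1}$ is the Kasparov product with the descent of $\beta$.
\end{prop}
Thus $\Theta^{-1}[\sigma(D)]$ is the index of the family of model problems coupled to the Bott operator, with parameters $(\omega,\eta)$.

\begin{proof}
For $\eps\in[0,1]$, let $f\in C_0(\Omega)$ act as $f(\omega+\eps y)$, and let $k\in C_0(T^*Y)$ act as before. This represents the restriction of $G$ to the edge $h=0$. Compactly supported kernels have bounded commutators with $y$. Their products with $(1+|y|^2+|\eta|^2)^{-1}$ are norm continuous fields of compact operators vanishing at infinity. All the data are $\Gamma$-invariant. We obtain an unbounded Kasparov module over $[0,1]$, which equals $\beta$ at $\eps=1$. So $\beta\circ\Theta$ is the product with the class $\beta_0$ at $\eps=0$. Since $\Theta$ is invertible, it suffices to show that $\beta_0=1$.

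At $\eps=0$, a function $a\in C_0(T^*_\Omega)$ acts as $a(\omega,D_y)$, where $D_y=-i\partial_y$. For $0\le\varphi\le\pi/2$ replace this representation and the Bott operator by
\[
a(\omega,\,D_y\cos\varphi+\eta\sin\varphi),\qquad c\bigl(y+i(D_y\sin\varphi-\eta\cos\varphi)\bigr).
\]
The commutators remain bounded for smooth compactly supported $a$. The square of the new operator is $|y|^2+|D_y\sin\varphi-\eta\cos\varphi|^2$ plus a bounded term. The rotation preserves $|D_y|^2+|\eta|^2$, so the compactness condition holds throughout, and we have an equivariant homotopy of Kasparov modules. At $\varphi=\pi/2$, the function $a$ acts as the scalar $a(\omega,\eta)$, and the operator is $c(y+\partial_y)$. This operator has compact resolvent, and its kernel is spanned by the invariant $0$-form $e^{-|y|^2/2}$. Hence $\beta_0=1$.
\end{proof}

\section{Appendix. Results Used from Operator Algebras}

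In (K2)--(K7), $C^*$-algebras are separable and groups are second countable.
\begin{itemize}
\item[(K1)] \cite{Bla,Sa05}. For a unital homomorphism $A\to A'$, the group $K_0$ of the mapping cone is the group of stable homotopy classes of triples formed by two projections over $A$ and an isomorphism between them over $A'$. If $A\to A'$ is onto with kernel $J$, the $K$-theory of the cone is naturally $K_*(J)$, and a triple corresponds to its index. Full crossed products preserve exact sequences, mapping cones and Morita equivalences.

\item[(K2)] \cite{Co81,FS}, \cite[19.3]{Bla}. Let $\R$ act on $A$, and identify $C^*(\R)$ with $C_0(0,\infty)$. Let $e$ be a real continuous function on $(0,\infty)$ with limits $0$ at $0$ and $1$ at $\infty$. Then $[a,e]\in A\rtimes\R$ for all $a\in A$. The map $a\mapsto[ea]$ is the Busby invariant of an extension of $A$ by $A\rtimes\R$, and its boundary maps are the Connes--Thom isomorphisms.

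\item[(K3)] \cite[7.9]{Ped}. By Takai duality, every ideal of $A\rtimes\R$ invariant under the dual action has the form $\mathfrak a\rtimes\R$ for an invariant ideal $\mathfrak a\subset A$.

\item[(K4)] \cite[11.1.6]{Dix}. Let $A'$ be a $C^*$-subalgebra of a postliminal algebra $A$. If the irreducible representations of $A$ remain irreducible on $A'$, and inequivalent ones remain inequivalent, then $A'=A$.

\item[(K5)] \cite{CEO,HK}. Let a locally compact group $H$ with the Haagerup property act on $A$. If $K_*(A\rtimes L)=0$ for all compact subgroups $L\subset H$, then $K_*(A\rtimes H)=0$. This combines the going-down principle with the Higson--Kasparov theorem, which holds for full crossed products.

\item[(K6)] \cite{MRW,Wil}. Equivalent locally compact groupoids with Haar systems have Morita equivalent full $C^*$-algebras. Suppose that $H$ acts on $A$ and acts freely and properly on $\mathcal Q$, commuting with an action of $\Gamma$ on $\mathcal Q$. Then the induced algebra of $H$-equivariant functions $\mathcal Q\to A$ is $\Gamma$-equivariantly Morita equivalent to $(C_0(\mathcal Q)\otimes A)\rtimes H$.

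\item[(K7)] \cite{AL,ArSp}. If a discrete amenable group $\Gamma$ acts on $A$ and the action on the spectrum is topologically free, then every representation of $A\rtimes\Gamma$ that is faithful on $A$ is faithful.
\end{itemize}

\end{document}
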